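\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\parskip \medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\sH}{\mathsf H}
\newcommand{\sV}{\mathsf V}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{T_{\mathrm{mix}}}
\newcommand{\goe}{F_{\mathrm{GOE}}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\ent}{\operatorname{Ent}}

\begin{document}

\title{Cutoff and a Logarithmic Threshold for the Dynamics of\\ Lattice Triangulations}
\author{Claude}
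\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the edge-flip Glauber dynamics on lattice triangulations $\si$ of an $n\times k$ rectangle, weighted by $\la^{|\si|}$, where $|\si|$ is the total edge length. For every $\la\in(0,1)$ and all $k\le c\log n$ we prove cutoff at time $2\frac{1+\la^2}{1-\la^2}(3k+1)n^2$. For fixed $k$ the window has order $n^{4/3}$ and the limit profile is $1-\goe^k$, where $\goe$ is the GOE Tracy--Widom distribution function. We also bound the mixing time by $Ckn(n+e^{Ck})$ for all $k\le n$ and all sets of constraint edges, and we show that the exponential term is necessary when $\la$ is close to $1$. Thus the conjectured bound $O(kn(k+n))$ holds uniformly in the constraints for $k\le c\log n$, and this uniform statement is false in general for $k\ge C\log n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $n\ge k\ge1$ with $n\ge 2$. An \emph{edge} is a segment in $[0,n]\times[0,k]$ that contains exactly two integer points, its endpoints. A \emph{triangulation} is a maximal set of pairwise non-crossing edges. All its triangles have area $\frac12$, and it has exactly one edge $\si_x$ with midpoint $x$ for each $x$ in
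$$
\La=\big(\tfrac12\bbZ^2\setminus\bbZ^2\big)\cap\big([0,n]\times[0,k]\big),\qquad |\La|=3nk+n+k .
$$
Write $|e|$ for the $\ell_1$ length of an edge and $|\si|=\sum_x|\si_x|$. For $\la>0$, let $\mu$ be the probability measure on triangulations with $\mu(\si)\propto\la^{|\si|}$.

One step of the \emph{Glauber dynamics} selects $x\in\La$ uniformly. If the two triangles at $\si_x$ form a parallelogram with second diagonal $\si'_x$, then $\si_x$ is \emph{flipped} to $\si'_x$ with probability $\la^{|\si'_x|}/(\la^{|\si'_x|}+\la^{|\si_x|})$. The transition matrix $P$ is irreducible and reversible for $\mu$. We set
$$
d(t)=\max_\si\|P^{\lfloor t\rfloor}(\si,\cdot)-\mu\|,\qquad
\tmix(\eps)=\min\{t:\ d(t)\le\eps\},\qquad \tmix=\tmix(1/4),
$$
where $\|\cdot\|$ is total variation distance. One may also fix a set $\tau$ of non-crossing \emph{constraint edges}. Then $\mu$ is conditioned on their presence, and a step that selects one of them does nothing.

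Caputo, Martinelli, Sinclair and Stauffer~\cite{CMSS15} introduced this model. They proved that $\tmix=O(kn(k+n))$ for small $\la$ ($\la\le1/8$ suffices), uniformly in $\tau$. They also showed that without constraints $\tmix$ is always at least of this order, and that it is exponentially large for $\la>1$. They conjectured that the bound $O(kn(k+n))$ holds for all $\la<1$. Building on a Lyapunov function found by Stauffer~\cite{AS}, the same authors proved in~\cite{CMSS16} that $\tmix\le C(\la,k)\,n^2$ for all $\la<1$, with $k$ fixed and no constraints. To our knowledge this is the best available bound that covers the whole range $\la<1$.

Our first theorem replaces that bound by exact asymptotics and allows $k$ to grow.

\begin{theorem}\label{th:cutoff}
Let $\la\in(0,1)$ and $\gamma=\frac{1-\la^2}{1+\la^2}$, and consider the dynamics without constraints.
\begin{enumerate}[i)]
\item There is $c_0=c_0(\la)>0$ such that for each $\eps\in(0,1)$, uniformly in $1\le k\le c_0\log n$,
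$$
\tmix(\eps)=\gamma^{-1}|\La|\,\big(2n+O(\sqrt n\,\log n)\big).
$$
\item For every fixed $k$ and every real $s$,
$$
\lim_{n\to\infty}d\Big(\gamma^{-1}|\La|\,\big(2n+s\,(2n)^{1/3}\big)\Big)=1-\goe(s)^k ,
$$
where $\goe$ is the GOE Tracy--Widom distribution function.
\end{enumerate}
\end{theorem}

The second theorem covers all $k$ and all constraints.

\begin{theorem}\label{th:bc}
\begin{enumerate}[i)]
\item For every $\la\in(0,1)$ there is $C=C(\la)$ such that, for all $n\ge k$ and all $\tau$,
$$\tmix\le Ckn\,(n+e^{Ck}).$$
\item There are absolute constants $\la_0<1$, $c>0$ and $k_0$ with the following property. For all $n\ge k\ge k_0$ there is a set $\tau$ of constraint edges such that $\tmix\ge kn\,e^{ck}$ for every $\la\in[\la_0,1]$.
\end{enumerate}
\end{theorem}

Part~i) proves the conjectured bound for $k\le c\log n$, with a constant that depends on neither $k$ nor $\tau$. Part~ii) shows that the order $\log n$ is optimal. In particular, the constraint-uniform form of the conjecture (see \cite[Section~2.3]{CMSS16}) is false: some boundary conditions make the sub-critical dynamics on a square exponentially slow. This does not depend on our convention for constraint edges. If only unconstrained midpoints are selected, as in \cite{CMSS15,CMSS16}, the same proof gives $\tmix\ge e^{ck}$. We do not settle the conjecture for rectangles with $k\gg\log n$ and \emph{no} constraints.

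The strategy for the upper bounds comes from~\cite{CMSS16}: after a burn-in period the chain stays in a good ensemble, for which one proves a logarithmic Sobolev inequality. The canonical paths of that paper lose a factor $w^{c(\la,k)}$ on a block of width $w$. We instead project onto triangulations that contain a given top-to-bottom cut, which loses only $e^{Ck}w^2$, for any constraints. Optimal flip sequences that insert prescribed edges were studied by Sims and Sitharam~\cite{SS}.\footnote{That paper also mentions a separate work on one of the bounds conjectured in~\cite{CMSS15}, which we have not seen.}

To obtain cutoff we show that the long edges evolve as $k$ independent asymmetric simple exclusion processes (ASEP). Cutoff for ASEP on a segment is due to Labb\'e and Lacoin~\cite{LL}, and its GUE profile to Bufetov and Nejjar~\cite{BN}. Zhang~\cite{Zhang} obtained a GOE profile for biased card shuffling, and the GOE law enters our problem as it does there, through the minimum of the ASEP height function. For Theorem~\ref{th:bc}~ii) we use constraint edges to build a network of crossing corridors that behaves like a two-phase spin system at low temperature.

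Section~\ref{sec:tools} collects the geometric tools and the input from~\cite{AS}. Section~\ref{sec:paths} develops the projections and the canonical paths. The two parts of Theorem~\ref{th:bc} are proved in Sections~\ref{sec:upper} and~\ref{sec:slow}, and Theorem~\ref{th:cutoff} is proved in Section~\ref{sec:cutoff}.

\section{Main tools}\label{sec:tools}

Until Section~\ref{sec:slow}, $\la\in(0,1)$ is fixed, and $C,c$ are positive constants that depend only on $\la$ and may change from line to line. The midpoint of an edge $e$ is $x_e$.

\subsection{Constraints and ground states}

Let $\Om^\tau$ be the set of triangulations that contain $\tau$. The edges on the boundary of the rectangle count as constraints. An edge is \emph{admissible} if it belongs to some $\si\in\Om^\tau$. We use two standard facts; see \cite[Sections~2 and~3]{CMSS15} and \cite[Section~2.2]{CMSS16}.

First, a lattice triangle of area $\frac12$ has vertices $z,z+u,z+u+v$, where $u,v$ lie in one closed quadrant and form a basis of $\bbZ^2$. It therefore has a unique longest side $e$, and each side $f$ satisfies
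\begin{equation}\label{eq:side}
|e|-|f|=2\|x_e-x_f\|_1 .
\end{equation}
We call $x_e$ the \emph{anchor} of the triangle. An edge $e$ that is not parallel to an axis is the longest side of exactly two such triangles, which form its \emph{minimal parallelogram}. A flip of $e$ does not increase its length if and only if it takes place in this parallelogram. In that case it strictly shortens $e$, unless $e$ is a diagonal of a unit square.

Second, by the Ground State Lemma \cite[Lemma~3.4]{CMSS15}, any choice of a shortest admissible edge at each midpoint gives an element of $\Om^\tau$. It can be reached from every $\si\in\Om^\tau$ by non-increasing flips. We fix one such \emph{ground state} $\bar\si$. For $g\in\bar\si$, let $|g|+\ell(g)$ be the largest side length of a triangle of $\bar\si$ that contains $g$. By \eqref{eq:side}, the anchors of these triangles are within distance $\ell(g)/2$ of $x_g$.

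The next lemma is close to results of \cite[Section~4]{AS}. We prove it in the form we need.

\begin{lemma}\label{lem:geom}
Let $g\in\bar\si$.
\begin{enumerate}[i)]
\item If an admissible edge $e$ crosses $g$, then $|e|\ge|g|+2\|x_e-x_g\|_1$ and $|e|\ge|g|+\ell(g)$.
\item If $g$ meets the interior of a triangle of some $\si\in\Om^\tau$, then $g$ crosses its longest side.
\item If a non-increasing flip in $\Om^\tau$ turns $e$ into an edge that crosses $g$, then $e$ crosses or equals $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the first inequality by induction on $|e|$. It is clear if $x_e=x_g$. Otherwise, by the Ground State Lemma, $e$ is not a shortest admissible edge at $x_e$. Hence $e$ is shortened by some flip in $\Om^\tau$, and the sides of its minimal parallelogram are admissible. The edge $g$ meets the interior of this parallelogram and is not one of its diagonals, so it crosses a side $f$. Now apply the induction hypothesis to $f$ and use \eqref{eq:side}.

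Next, let $T$ be the triangle $z,z+u,z+u+v$, with longest side $e^*$. Suppose that an edge $f$ meets the interior of $T$ without crossing $e^*$. Then $f\cap T$ joins the two short sides, so the direction of $f$ is $au+bv$ with positive integers $a,b$. Therefore
\begin{equation}\label{eq:cone}
|f|\ge|e^*| .
\end{equation}
If $e$ crosses $g$ and $T$ is a triangle of $\bar\si$ containing $g$, then $|e|\ge|e^*|$, either by the first inequality or by \eqref{eq:cone}. This completes~i). If~ii) failed, $g$ would cross a short side $f$, and we would have $|g|\le|f|<|e^*|$, contrary to \eqref{eq:cone} applied to $g$. Finally, iii) follows by applying~ii) to the two triangles at $e$.
\end{proof}

\subsection{The Lyapunov function of \cite{AS}}

Write $e\preceq f$ if the edge $e$ is obtained from $f$ by a possibly empty sequence of strictly decreasing flips, each of which is possible in some element of $\Om^\tau$. For $g\in\bar\si$ and $\alpha>1$, set
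$$
\Psi_g(\si)=\sum_{x\in\La}\ \sum_{\substack{e\preceq\si_x\\ e\text{ crosses or equals }g}}\alpha^{|e|-|g|}.
$$
Every term is at least $1$, and there is at least one term. Let $\cL=|\La|(P-I)$. This is the generator of the continuous-time dynamics, in which every midpoint is updated at rate $1$.

\begin{lemma}[{\cite[Theorem~2.3]{AS}}]\label{lem:AS}
There are $\alpha\in(1,\la^{-1/2})$, $\psi_0>1$ and $\beta\in(0,1)$, depending only on $\la$, such that for all $\tau$ and all $g\in\bar\si$ one has $\cL\Psi_g\le-\beta\Psi_g$ on $\{\Psi_g\ge\psi_0\}$.
\end{lemma}

Call a flip a \emph{$g$-flip} if $g$ meets the interior of its parallelogram. Only $g$-flips can change $\Psi_g$. By Lemma~\ref{lem:geom}~ii), the edge $f$ removed by a $g$-flip is either $g$ or a side of a triangle whose longest side crosses $g$. Hence at most $5\Psi_g(\si)$ such flips are available at $\si$, and each of them has $\alpha^{|f|-|g|}\le\Psi_g(\si)$. An increasing $g$-flip from $f$ to $e$ contributes at most $\la^{|e|-|f|}\alpha^{|e|-|g|}\le\alpha^{|f|-|g|}$ to $\cL\Psi_g$. Thus $\cL\Psi_g\le5\Psi_g^2$, and together with Lemma~\ref{lem:AS} this gives
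\begin{equation}\label{eq:drift}
\cL\Psi_g\le-\beta\Psi_g+C\,\mathbf 1(\Psi_g<\psi_0).
\end{equation}

\subsection{The good ensemble}

An admissible edge $e$ is \emph{$L$-tame} if $|e|\le|g|+L$ for every $g\in\bar\si$ that it crosses. Let $\Om_L\subset\Om^\tau$ consist of the triangulations all of whose edges are $L$-tame. By Lemma~\ref{lem:geom}~iii), $\Om_L$ is closed under non-increasing flips. Note that $\Om_{2n}=\Om^\tau$.

\begin{lemma}\label{lem:burn}
Let $(\si^t)$ be the discrete-time chain, with $\si^0\in\Om_{L_0}$. For all $L$ and all $t\ge C|\La|(L_0+\log n)$, both $\bbP(\si^t\notin\Om_L)$ and $\mu(\Om^\tau\setminus\Om_L)$ are at most $C|\La|\alpha^{-L}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:geom}~iii) gives $\Psi_g(\si^0)\le C|\La|\alpha^{L_0}$. By \eqref{eq:drift},
$$\bbE\,\Psi_g(\si^t)\le(1-\beta/|\La|)^t\,\Psi_g(\si^0)+C\le C.$$
Outside $\Om_L$ we have $\Psi_g\ge\alpha^L$ for some $g$. The first bound now follows from Markov's inequality, and the second follows by letting $t\to\infty$.
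\end{proof}

\section{Estimates via projections and canonical paths}\label{sec:paths}

Consider the set $\Om'$ of all $\si\in\Om^\tau$ whose edges belong to a prescribed family. We call $\Om'$ a \emph{decreasing ensemble} if it is non-empty and closed under non-increasing flips. Both $\Om^\tau$ and $\Om_L$ are examples. Let $\nu=\mu(\cdot\mid\Om')$, and let $\cE$ be the Dirichlet form of the continuous-time dynamics in which flips that leave $\Om'$ are suppressed.

\begin{theorem}\label{th:gap}
Suppose that $\tau$ leaves $M$ midpoints unconstrained. For every decreasing ensemble and every function $f$,
$$\var_\nu(f)\le e^{Ck}M^2\,\cE(f,f).$$
\end{theorem}

Before the proof we introduce the projections. Let $S\subset\bar\si$. An \emph{$S$-step} is a non-increasing flip of an edge that crosses some edge of $S$. Steps have three properties.
\begin{itemize}
\item Every sequence of steps terminates. Indeed, a step that preserves length creates an edge of $\bar\si$, and no step removes an edge of $\bar\si$.
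\item Two different available steps commute. Their parallelograms have disjoint interiors, because a triangle has only one longest side.
\item If $g\in S$ is absent, then a step is available. By Lemma~\ref{lem:geom}~ii), a longest edge crossing $g$ is the longest side of both its triangles.
\end{itemize}
By the diamond lemma, all maximal sequences of $S$-steps from $\si$ end at the same triangulation $\pi_S\si$, and it contains $S$. The map $\pi_S$ preserves $\Om'$, and $\pi_{S\cup S'}=\pi_S\pi_{S'}$. We write $\pi_g$ for $\pi_{\{g\}}$. By Lemma~\ref{lem:geom}~ii), every $g$-flip is a $\{g\}$-step or the reverse of one, so it leaves $\pi_g\si$ unchanged.

\begin{lemma}\label{lem:proj}
There is $K=K(\la)$ such that, for every decreasing ensemble, every $g\in\bar\si$, every $f$ and every $\eta\in\Om'$,
$$
\nu\big((f-f\circ\pi_g)^2\big)\le K\,\cE(f,f),\qquad
\nu(\pi_g^{-1}\eta)\le\big(1+K\la^{\ell(g)/2}\big)\,\nu(\eta).
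$$
\end{lemma}

\begin{proof}
We pass from a drift condition to a Poincar\'e inequality as in~\cite{BBCG}. Let $\cL_g$ and $\cE_g\le\cE$ be the generator and Dirichlet form of the $\nu$-reversible chain that performs only the $g$-flips within $\Om'$. Write $\Psi=\Psi_g$. None of the omitted flips decreases $\Psi$, so \eqref{eq:drift} holds for $\cL_g$. The inequality $(a^2/s-b^2/t)(s-t)\le(a-b)^2$, valid for $s,t>0$, gives $\cE_g(h^2/\Psi,\Psi)\le\cE_g(h,h)$ for every $h$. Hence
$$
\beta\,\nu(h^2)\le\cE_g(h,h)+C\,\nu\big(h^2\,\mathbf 1(\Psi<\psi_0)\big).
$$
Take $h=f-f\circ\pi_g$, so that $\cE_g(h,h)=\cE_g(f,f)$. Join each $\si$ with $\Psi(\si)<\psi_0$ to $\pi_g\si$ by $\{g\}$-steps. No step increases $\Psi$, and all but at most one of them lower it by at least $1$. So the path has at most $\psi_0+1$ steps and stays in $\{\Psi<\psi_0\}$. Along it $\nu$ does not decrease, and each step has rate at least $\frac12$. At most $5\psi_0$ $g$-flips are available at each state visited, so each transition is used by a bounded number of these paths. By Cauchy--Schwarz, $\nu(h^2\mathbf 1(\Psi<\psi_0))\le C\cE_g(f,f)$. We conclude that
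$$\nu\big((f-f\circ\pi_g)^2\big)\le K_0(\la)\,\cE_g(f,f).$$

For the second claim we may assume $g\in\eta$. Take $f=\mathbf 1_{\{\eta\}}$. The only possible $g$-flip at $\eta$ is the flip of $g$, so $\cE_g(f,f)\le\nu(\eta)$. Therefore
$$
\sum_{\si\ne\eta:\ \pi_g\si=\eta}\la^{|\si|-|\eta|}\le K_0(\la).
$$
Neither $\Om'$ nor $\pi_g$ depends on $\la$, so this also holds with $\sqrt\la$ in place of $\la$. Each $\si$ in the sum has $\si_{x_g}\ne g$, and so $|\si|-|\eta|\ge\ell(g)$ by Lemma~\ref{lem:geom}~i). The sum is thus at most $\la^{\ell(g)/2}K_0(\sqrt\la)$.
\end{proof}

Split the triangles of $\bar\si$ into two classes, so that the anchors have abscissa at most $a$ in the first class and at least $a$ in the second. We call the set $S$ of edges that separate the two classes a \emph{cut at $a$}. If $g\in S$, then the abscissa of $x_g$ is within $\ell(g)/2$ of $a$. Applying Lemma~\ref{lem:proj} to the edges of $S$ one at a time gives
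\begin{equation}\label{eq:cut}
\nu(\pi_S^{-1}\eta)\le\nu(\eta)\prod_{(x_1,x_2)\in\La}\big(1+K\la^{|x_1-a|}\big)\le e^{C_1k}\,\nu(\eta),
\qquad C_1=C_1(\la).
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{th:gap}}]
We combine the projections with the usual left-to-right path argument for spin systems~\cite{Mart}. List the triangles $T_1,\dots,T_{2nk}$ of $\bar\si$ in non-decreasing order of the abscissa of their anchors. Let $U_i=T_1\cup\dots\cup T_i$, and let $S_i$ be the cut that separates $U_i$ from its complement. Sample $\si,\si'$ independently from $\nu$. Let $\eta_i\in\Om'$ agree with $\pi_{S_i}\si'$ on $U_i$ and with $\pi_{S_i}\si$ elsewhere. Then $\eta_0=\si$ and $\eta_{2nk}=\si'$.

On pairs of elements of $\Om'$ that contain $S_i$, exchanging the two restrictions to $U_i$ is a bijection that preserves $\nu\otimes\nu$. By \eqref{eq:cut}, the law of $\eta_i$ is therefore at most $e^{2C_1k}\nu$.

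Let $\partial T_i$ be the set of sides of $T_i$. Once a cut is present, steps act separately on its two sides. Since $S_{i-1}\cup\partial T_i=S_i\cup\partial T_i$, it follows that $\pi_{\partial T_i}\eta_{i-1}=\pi_{\partial T_i}\eta_i$. Applying Lemma~\ref{lem:proj} to the three sides in turn gives $\nu((f-f\circ\pi_{\partial T_i})^2)\le C\cE(f,f)$. Hence
$$\bbE\big(f(\eta_{i-1})-f(\eta_i)\big)^2\le Ce^{2C_1k}\,\cE(f,f).$$
If all sides of $T_i$ are constraints, then $\eta_{i-1}=\eta_i$. There are at most $2M$ other indices. Since $2\var_\nu(f)=\bbE(f(\si)-f(\si'))^2$, the triangle inequality in $L^2$ completes the proof.
\end{proof}

\section{Proof of the upper bound in Theorem~\ref{th:bc}}\label{sec:upper}

\subsection{The log-Sobolev inequality}

We use the following consequence of \cite[Proposition~2.1]{Cesi}. There is an absolute constant $\eps_0>0$ such that, if the joint law of two random variables $Y,Y'$ has density in $[1-\eps_0,1+\eps_0]$ with respect to the product of their laws, then
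\begin{equation}\label{eq:cesi}
\ent(f^2)\le2\,\bbE\big[\ent(f^2\mid Y)+\ent(f^2\mid Y')\big]\qquad\text{for all }f.
\end{equation}

\begin{lemma}\label{lem:lsi}
Let $L\ge1$ be an integer and $\nu=\mu(\cdot\mid\Om_L)$. For every $\tau$ and every $f$,
$$\ent_\nu(f^2)\le e^{Ck}L^4(\log n)^3\,\cE(f,f).$$
\end{lemma}

\begin{proof}
\emph{Finite range.} Suppose that a tame edge $e$ crosses $g\in\bar\si$. By Lemma~\ref{lem:geom}~i), $\|x_e-x_g\|_1\le L/2$ and $\ell(g)\le L$. Thus $x_e$ is within distance $L$ of the anchor of every triangle of $\bar\si$ whose interior $e$ meets. If two tame edges cross, then either one of them is in $\bar\si$, or they meet the interior of a common triangle of $\bar\si$. In both cases their midpoints are within distance $2L$.

Let $X_j$ be the collection of edges whose midpoints have abscissa in $[4Lj,4L(j+1))$. An assignment of tame edges to the midpoints lies in $\Om_L$ exactly when no two of them cross. Hence $X_0,X_1,\dots$ is a Markov chain under $\nu$.

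\emph{Decay of correlations.} Let $S$ be a cut at $4Lj+2L$, let $E=\{S\subset\si\}$, and put $\delta=e^{-C_1k}$. The map $\pi_S$ changes only $X_j$. So \eqref{eq:cut} gives $\nu(F\cap E)\ge\delta\nu(F)$ for every event $F$ determined by $(X_i)_{i\ne j}$.

Given $E$, the two sides of $S$ are independent. If the edge at $x$ is not constant on $\Om_L$, then $\ell(\bar\si_x)\le L$. Hence the non-constant edges of $X_{j-1}$ lie on one side of $S$, and those of $X_{j+1}$ lie on the other. For $F=\{X_{j-1}=y\}$ and $F'=\{X_{j+1}=y'\}$ we get $\nu(F\cap F'\cap E)=\nu(F\cap E)\nu(F'\cap E)/\nu(E)$, and therefore
$$
\delta^2\le\frac{\nu(F\cap F')}{\nu(F)\nu(F')}\le\delta^{-2}.
$$
By the lower bound, two steps of the chain $(X_j)$ contract total variation distance by the factor $1-\delta^2$. Use this $r-1$ times, and then use the upper bound. We find that the joint density of $(X_j,X_{j+2r})$ with respect to the product of its marginals differs from $1$ by at most $\delta^{-2}(1-\delta^2)^{r-1}$.

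Choose $r\le e^{Ck}\log n$ so that this error is at most $\eps_1/n$, where $\eps_1$ is a small absolute constant. By the Markov property, the law of $(X_{2ri})_{i\ge0}$ has density $1+O(\eps_1)$ with respect to the product of its marginals. So \eqref{eq:cesi} applies to $Y=(X_{2ri})_{i\text{ even}}$ and $Y'=(X_{2ri})_{i\text{ odd}}$.

\emph{Blocks.} Given $Y$, or given $Y'$, the measure $\nu$ is a product over blocks with at most $M=CkrL$ midpoints each. Each factor is the measure of a decreasing ensemble, obtained by adding all edges outside the block to $\tau$. It has at most $2^M$ states by Anclin's bound (\cite{Anclin}, \cite[Lemma~2.1]{AS}). Since $|\bar\si_x|\le|\si_x|\le|\bar\si_x|+L$ on $\Om_L$, its smallest probability $\nu_*$ satisfies $\log(1/\nu_*)\le CML$. The log-Sobolev constant of a reversible chain is at most $C(1+\log(1/\nu_*))$ times its relaxation time \cite[Corollary~A.4]{DS}. By Theorem~\ref{th:gap}, it is at most $e^{Ck}M^3L$ for each block. Tensorization and \eqref{eq:cesi} finish the proof.
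\end{proof}

\subsection{Completing the proof}

\begin{lemma}\label{lem:mix}
For every $\tau$, every $\si\in\Om_{L_0}$ and every integer $t\ge C|\La|(L_0+e^{Ck}\log^8n)$, we have $\|P^t(\si,\cdot)-\mu\|\le1/(4n)$.
\end{lemma}

\begin{proof}
Take $L=\lceil C_2(k+\log n)\rceil$, with $C_2\ge 1$ to be chosen, and let $\nu=\mu(\cdot\mid\Om_L)$. All edges have length at most $2n$, so $\log\log(1/\min\nu)\le C\log n$. By Lemma~\ref{lem:lsi} and \cite[Theorem~3.7]{DS}, the continuous-time chain restricted to $\Om_L$ is within $L^2$ distance $1/(8n)$ of $\nu$ at time $t_1=C_2^4e^{Ck}\log^8n$, from any initial state.

The transition matrix of the restricted discrete-time chain is an average of conditional expectations, so its eigenvalues $\rho$ lie in $[0,1]$. Since $\rho^j\le e^{-j(1-\rho)}$, the same $L^2$ bound holds for this chain after $\lceil|\La|t_1\rceil$ steps.

Run the original chain for the burn-in time of Lemma~\ref{lem:burn}. For the next $\lceil|\La|t_1\rceil$ steps, couple it with the restricted chain until it leaves $\Om_L$. By a union bound, its distance from $\mu$ at the end is at most $1/(8n)+C|\La|^2t_1\alpha^{-L}$. This is at most $1/(4n)$ when $C_2=C_2(\la)$ is large.
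\end{proof}

Theorem~\ref{th:bc}~i) follows by taking $L_0=2n$, since $e^{Ck}\log^8n\le e^{2Ck}+\log^{16}n$.

\section{Proof of Theorem~\ref{th:cutoff}}\label{sec:cutoff}

\subsection{Overview}

In this section there are no constraints, $n$ is large and $k\le\log n$. All error terms are uniform in $k$. We work with the continuous-time chain $(\si_t)$ until the last subsection, and we set $L=2\lceil\log^3n\rceil$. The \emph{width} $w(e)$ and the \emph{height} of an edge are the lengths of its projections on the two axes.

By Lemma~\ref{lem:mix}, the chain mixes very soon after all widths have dropped to $O(L)$, so we need to locate that time. We first show that wide edges of height at least $2$ disappear almost at once. The remaining wide edges lie in single rows. In each row their widths follow an ASEP height function, and the rows decouple.

\subsection{Separation of the rows}

Call an edge \emph{oversized} if its width is at least $L$ and its height is at least $2$.

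\begin{lemma}\label{lem:over}
From any initial state, with probability $1-o(1)$ there is no oversized edge during the time interval $[10\log^2n,n^2]$. If there is none initially, the same holds for the interval $[0,n^2]$.
\end{lemma}

\begin{proof}
Let $e$ be oversized. A horizontal vector cannot have determinant $\pm1$ with $e$, so no triangle at $e$ has a horizontal side. Write $e=u+v$, where $u,v$ are the sides of its minimal parallelogram. From $|\det(e,u)|=|\det(e,v)|=1$ we get $w(u),w(v)\ge(L-1)/k$. Hence the other diagonal $u-v$ has smaller height than $e$, and it is shorter than $e$ by at least $2(L-1)/k\ge\log^2n$.

Thus the probability that an increasing flip creates an oversized edge before time $n^2$ is at most $n^2|\La|\la^{\log^2n}=o(1)$. We may therefore suppress all such flips. This already proves the second claim.

Let $b$ be the largest height of an oversized edge at some time. No new oversized edge of height $b$ or more can appear. An oversized edge of height $b$ is the longest side of both its triangles, because a longer side would be oversized and of greater height. So it is removed at rate at least $\frac12$. All such edges are gone after time $10\log n$, except with probability $|\La|n^{-5}$. Repeating this at most $k$ times proves the first claim.
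\end{proof}

\subsection{Comparison with the exclusion process}

A \emph{path} is a function on an interval of $\bbZ$ with increments $\pm1$. Let $q=\la^2/(1+\la^2)$ and $p=1-q$, so that $\gamma=p-q$. A \emph{free update} of a path $\xi$ at $i$ does nothing if $\xi(i-1)\ne\xi(i+1)$. If both of these values equal $m$, it sets $\xi(i)=m+1$ with probability $q$ and $\xi(i)=m-1$ with probability $p$. Free updates that use the same coin preserve the order between paths of equal parity. Let $\xi_t$ be the path on $\bbZ$ obtained from $\xi_0(i)=n-|i-n|$ by free updates at rate $1$ at every site. Note that $\xi_t\le\xi_0$.

For a row $r\in\{1,\dots,k\}$ and $0\le i\le2n$, let $x(r,i)=(\frac i2,r-\frac12)$. The width of an edge at this midpoint has the parity of $i$ and is at most $\xi_0(i)$. Define
$$
H^r(i)=\max\big\{w(\si_{x(r,i)}),\ L+(i\bmod2)\big\}.
$$
Let $\si^*$ be a triangulation that contains all horizontal unit edges and a diagonal of each rectangle $[0,n]\times[r-1,r]$. It satisfies $w(\si^*_{x(r,i)})=\xi_0(i)$ for all $r,i$.

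\begin{lemma}\label{lem:compare}
Suppose that $\si_0$ has no oversized edge. The dynamics can be coupled with independent copies $\xi^1,\dots,\xi^k$ of $\xi$ so that, for each $t\le n^2$, with probability $1-o(1)$,
$$H^r_t(i)\le\max\{\xi^r_t(i),2L\}\qquad\text{for all }r,i.$$
If $\si_0=\si^*$, then with probability $1-o(1)$ also $\xi^r_t(i)\le\max\{H^r_t(i),2L\}$ for all $r,i$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the first time an oversized edge appears. Fix $r$ and drop it from the notation.

Before time $\zeta$, an edge at $x(r,i)$ of width $j\ge L$ has height $1$. Up to translation and reflection it joins $(0,0)$ to $(j,1)$, and the third vertex of each of its triangles is $(aj\pm1,a)$ for some $a\in\bbZ$. Unless $a\in\{0,1\}$, that triangle has an oversized side. So both triangles lie in row $r$, and their other non-horizontal sides are the edges at $x(r,i-1)$ and $x(r,i+1)$, each of width $j\pm1$. It follows that $H_t$ is a path for $t<\zeta$.

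Moreover, if $H(i-1)=H(i+1)=m\ge L+3$, then the edge at $x(r,i)$ lies in a parallelogram whose diagonals have height $1$ and widths $m\pm1$. The Glauber update at $x(r,i)$ is then exactly a free update of $H$. For $0<i<2n$, drive $\xi$ at $i$ by the clock and the coins of $x(r,i)$, and use fresh randomness at the other sites. Different rows get independent copies. Before time $\zeta$, the true update of $H(i)$ and the free update give the same value, unless both values are at most $L+3$.

We now use the exponential transform of G\"artner~\cite{Gar}. Put $\theta=\la/(1+\la^2)<\frac12$. If $\xi'$ is obtained from a path $\xi$ by a free update at $i$, a direct check in both cases gives
$$
\bbE\,\la^{-\xi'(i)}=\theta\big(\la^{-\xi(i-1)}+\la^{-\xi(i+1)}\big).
$$
Let $\Delta(i)=(\la^{-H(i)}-\la^{-\xi(i)})_+$. After a common free update at $i$, the mean of $\Delta(i)$ is at most $\theta(\Delta(i-1)+\Delta(i+1))$. To see this, suppose first that $H-\xi$ has strictly opposite signs at $i-1$ and $i+1$. Then both values at $i$ are forced and equal. In all other cases the claim follows from monotonicity and the last display.

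Hence $u_t(i)=\bbE[\Delta_t(i);\,t<\zeta]$ satisfies
$$
\partial_tu_t(i)\le-u_t(i)+\theta\big(u_t(i-1)+u_t(i+1)\big)+\la^{-L-3},\qquad0<i<2n .
$$
Its initial and boundary values are at most $\la^{-L-1}$. The maximum principle gives $u_t(i)\le\la^{-L-3}/(1-2\theta)$. If $H_t(i)>\max\{\xi_t(i),2L\}$, then $\Delta_t(i)\ge(1-\la)\la^{-2L}$. So the probability that this happens and $t<\zeta$ is at most $C\la^L$. A union bound and Lemma~\ref{lem:over} prove the first claim.

If $\si_0=\si^*$, then $\xi\le H$ at time $0$ and at $i\in\{0,2n\}$. The same argument then applies with $H$ and $\xi$ exchanged in the definition of $\Delta$.
\end{proof}

\subsection{The extreme value of the height function}

The process $h_t(x)=n-\xi_t(n+x)$ is the height function of ASEP with rates $p,q$, started from the wedge $h_0(x)=|x|$. Let $h^{\rm fl}$ be the same process started from $h^{\rm fl}_0(x)=x\bmod2$. Let $h^{\rm st}$ be the process started from a two-sided simple random walk with $h^{\rm st}_0(0)=0$. We write $T=\gamma t$ and use four known results.
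\begin{enumerate}[(a)]
\item As $t\to\infty$, the finite-dimensional laws of
$u\mapsto2^{1/3}T^{-1/3}\big(\frac T2-h_t(\lfloor2^{1/3}T^{2/3}u\rfloor)\big)$
converge to those of $\mathcal A(u)-u^2$, where $\mathcal A$ is the Airy$_2$ process. The law of $T^{-1/3}(T-2h^{\rm fl}_t(0))$ converges to $\goe$. These are the wedge and flat cases of convergence to the KPZ fixed point \cite{QS,ACH}.
\item The process $\mathcal A$ is continuous, and $2^{2/3}\sup_u(\mathcal A(u)-u^2)$ has law $\goe$ \cite{Joh}.
\item Start from the identity permutation of $\bbZ+\frac12$. At rate $1$ at each $x\in\bbZ$, arrange the entries at $x\pm\frac12$ in decreasing order with probability $p$ and in increasing order with probability $q$. The resulting permutation $\phi_t$ has the same law as $\phi_t^{-1}$ \cite[Theorem~1.4]{AAV}.
\item The increments of $h^{\rm st}_t$ are independent fair signs, $\bbE h^{\rm st}_t(0)=T/2$, and $\var h^{\rm st}_t(0)\le Ct$ for $t\ge1$. A stronger variance bound is proved in~\cite{BS}.
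\end{enumerate}
The first assertion of the next lemma is essentially known; compare~\cite{Zhang}.

\begin{lemma}\label{lem:min}
The law of $T^{-1/3}(T-2\min_xh_t(x))$ converges to $\goe$. Moreover, for $t\ge1$ and $y>0$,
$$\bbP\Big(\min_{|x|\le n}h_t(x)<\tfrac T2-y\Big)\le C\,\frac{t+n}{y^2}.$$
\end{lemma}

\begin{proof}
For $x,y\in\bbZ$, put
$$h^y_t(x)=\#\{j<x:\ \phi_t(j)>y\}+\#\{j>x:\ \phi_t(j)<y\}.$$
These are ASEP height functions started from $|x-y|$, all driven by the same updates. Drive $h^{\rm fl}$ by these updates too. Monotonicity gives $h^y_t+(y\bmod2)\ge h^{\rm fl}_t$. By~(c), $\min_xh^0_t(x)$ has the law of $\min_yh^y_t(0)$, which is at least $h^{\rm fl}_t(0)-1$. By~(a), the distribution function in the lemma therefore has lower limit at least $\goe$.

For the upper limit, restrict the minimum to finitely many points $\lfloor2^{1/3}T^{2/3}u_j\rfloor$ and apply~(a). Then let the $u_j$ exhaust the rationals and use~(b).

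Finally, we can couple so that $h_t\ge h^{\rm st}_t$. The second assertion then follows from~(d) by the inequalities of Chebyshev and Kolmogorov.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[{\bf Proof of Theorem~\ref{th:cutoff}}]
Choose $c_0\le1$ so that, for $k\le c_0\log n$ and $n$ large, the number of steps required by Lemma~\ref{lem:mix} with $L_0=3L$ is at most $|\La|n^{1/5}$. Set
$$G(t)=\bbP\Big(\max_i\xi_t(i)\le2L\Big)=\bbP\Big(\min_xh_t(x)\ge n-2L\Big).$$
Since $\xi_t\le\xi_0$, only the indices $0\le i\le 2n$, or $|x|\le n$, matter here. We claim that, uniformly for $n\le t\le n^{5/4}$,
\begin{equation}\label{eq:sandwich}
1-G(t+n^{1/4})^k-o(1)\le d(|\La|t)\le1-G(t-n^{1/4})^k+o(1).
\end{equation}
The continuous-time chain at time $t'$ is the discrete-time chain after a Poisson number of steps with mean $|\La|t'$. For $t'\le2n^{5/4}$, the standard deviation of this number is $O(|\La|n^{1/8})$.

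For the upper bound, start from any state. Wait for time $10\log^2n$, and then apply Lemma~\ref{lem:compare} for time $t-n^{1/4}$. In the absence of oversized edges, every edge of width at least $L$ has its midpoint at some $x(r,i)$. So, by Lemmas~\ref{lem:over} and~\ref{lem:compare}, all widths are now at most $2L$ with probability at least $G(t-n^{1/4})^k-o(1)$. Such a triangulation belongs to $\Om_{3L}$. With the same probability up to $o(1)$, the discrete-time chain therefore visits $\Om_{3L}$ within $|\La|(t-\frac12n^{1/4})$ steps. The strong Markov property and Lemma~\ref{lem:mix} give the upper bound.

For the lower bound, start from $\si^*$. By Lemma~\ref{lem:compare}, at time $t+n^{1/4}$ there is an edge of width greater than $2L$ with probability at least $1-G(t+n^{1/4})^k-o(1)$. By Lemma~\ref{lem:burn}, this event has $\mu$-probability $o(1)$. With probability $1-o(1)$, at least $|\La|t$ steps have been made by this time. Since $d$ is non-increasing, \eqref{eq:sandwich} follows.

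If $\gamma t=2n+s(2n)^{1/3}$, Lemma~\ref{lem:min} gives $G(t\pm n^{1/4})\to\goe(s)$. This proves~ii). If $\gamma t=2n-\sqrt n$, it gives $G(t+n^{1/4})\to0$, so $d(|\La|t)\to1$. If $\gamma t=2n+\sqrt n\log n$, its second assertion gives $1-G(t-n^{1/4})\le C/\log^2n$. Since $k\le\log n$, we get $d(|\La|t)\to0$. This proves~i).
\end{proof}

\section{Proof of the lower bound in Theorem~\ref{th:bc}}\label{sec:slow}

In a corridor of unit thickness with slanted ends, most triangulations use long edges. Where two corridors cross, only one of them can pass a long edge through the crossing. We arrange the corridors so that this competition has two symmetric phases, in which either the horizontal or the vertical corridors win. In this section $C,c$ are absolute constants, $D$ is a large even constant, and $m=\lfloor k/(2D)\rfloor\ge2$.

\subsection{The constraint edges}

Let $A=D/2$, and let $B\le A$ be the least integer with $\binom{A+B}{A}\ge2^A$. Let $R(a,b)$ be the trapezoid with parallel sides $[-A,a+3]\times\{0\}$ and $[0,b+3]\times\{1\}$.

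For $1\le i,j\le m$, put $z_{ij}=(iD-2j,\ jD-2i)$. The \emph{junction} $(i,j)$ consists of the four \emph{crossing cells} $z_{ij}+v+[0,1]^2$ with $v\in\{0,2\}^2$. The \emph{horizontal corridors} are
$$
z_{ij}+R(D,D+A)\quad(i<m),\qquad z_{mj}+R(0,B),\qquad z_{1j}+(0,2)+R(0,B).
$$
A corridor of the first kind is a \emph{link}. It has two \emph{ends}: the two lower cells of junction $(i,j)$, and the two upper cells of junction $(i+1,j)$. The other corridors are \emph{stubs}, and have one end. The \emph{vertical corridors} are the mirror images of the horizontal ones in the main diagonal.

Each junction thus carries two horizontal and two vertical ends, and each of its horizontal ends shares one cell with each of its vertical ends. For large $D$, the bounding rectangles of distinct parallel corridors are disjoint. Those of a horizontal and a vertical corridor are either disjoint or meet in exactly one crossing cell.

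The union $\cR$ of the corridors fits in a square of side $mD+2m+3\le k$, so we can translate it into the rectangle. Let $\tau$ consist of the edges on the boundary of $\cR$ and of a fixed triangulation of its complement.

No edge in $\cR$ has both width and height at least $2$. Suppose otherwise, with the width larger than the height, say. Where the edge crosses a horizontal grid line, it passes between two adjacent unit cells, and in each of them it also crosses a vertical side. Both cells would have to be crossing cells, but crossing cells are never adjacent. It follows that every edge in $\cR$ lies in a single corridor.

\subsection{Reduction to a spin system}

We give each crossing cell a \emph{state}, according to the edge whose midpoint is its center.
\begin{itemize}
\item If this edge has width at least $3$, the state is $\sH$. The top and bottom sides of the cell are then present.
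\item If it has height at least $3$, the state is $\sV$. The left and right sides are then present.
\item Otherwise it is a diagonal of the cell. The state then records this diagonal and which of the four sides are present.
\end{itemize}
In the last case, each half of the cell has at least one of its two legs present. Indeed, an edge that crosses a leg must end at the opposite vertex of the half-cell, and two such edges through different legs would cross.

The \emph{spin} of a junction is the list of the states of its four cells. The number of possible spins does not depend on $D$. We also write $\sH$ and $\sV$ for the spins whose four entries are all $\sH$ or all $\sV$.

\begin{lemma}\label{lem:spin}
For large $D$ there is $\la_0(D)<1$ such that, for $\la\in[\la_0,1]$, the law of the spins $(s_v)$ on the grid $\{1,\dots,m\}^2$ is proportional to
$$\prod_{\text{\rm bonds }uv}\omega_{uv}(s_u,s_v)\prod_{\text{\rm stubs }R}\omega_R(s_{v(R)}),$$
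where $v(R)$ is the junction of the stub $R$, and the weights have the following properties.
\begin{enumerate}[i)]
\item The bond weights are translation invariant. They are also invariant under reflection in the diagonal, which exchanges $\sH$ and $\sV$.
\item $\omega_{uv}(\sH,\sH)=\omega_{uv}(\sV,\sV)=1$, and all other bond weights lie in $[0,e^{-cD}]$.
\item $0\le\omega_R\le D^C$, and $\omega_R(\sH),\omega_R(\sV)\ge D^{-C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a constant factor, $\la^{|\si|}$ is the product over the triangles of $\la^{|e^*|-2}$, where $e^*$ is the longest side. Half-cells have weight $1$. Fix the spins. The sides and diagonals of crossing cells that they force to be present cut $\cR$ into polygons. Each polygon is a half-cell or lies in exactly one corridor. Each remaining requirement (that a side is absent, or that a central edge is long) concerns a single polygon. So the weight of the spin configuration is a product of factors $Z_R$, one for each corridor, and $Z_R$ depends only on the states of the cells in $R$.

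Each $Z_R$ is a polynomial in $\la$ with non-negative coefficients and degree $O(D^2)$. Choose $\la_0$ so that on $[\la_0,1]$ every $Z_R$ is within a factor $2$ of its value at $\la=1$. That value counts a set of triangulations of $R$, once we fill in the cells and half-cells that belong to other corridors in a fixed way. A trapezoid of height $1$ with parallel sides $a,b$ has $\binom{a+b}{a}$ triangulations.

Call an end of a horizontal corridor \emph{free} if both its cells are in state $\sH$. For vertical corridors, use $\sV$ instead. At an end that is not free, every triangulation counted by $Z_R$ contains a diagonal of one of the two cells. Cutting along this diagonal splits off a piece with at most $D^C$ triangulations. For a link with $0$, $1$ or $2$ free ends, $Z_R$ is therefore at most, respectively,
$$
D^C4^D,\qquad D^C\binom{2D+A}{D}\le e^{-cD}\,4^D2^A,\qquad D^C4^D2^{2A}.
$$
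For a horizontal link, put $Z_0=Z_R(\sV,\sV)$ and $Z_2=Z_R(\sH,\sH)$. At $\la=1$ we have $Z_0\ge\binom{2D-6}{D-3}$. Also, $Z_2$ counts all triangulations of $R$ except the exponentially small fraction that contain a diagonal of a crossing cell. Thus $Z_0$ and $Z_2$ match the first and third bounds up to factors $D^C$, and $\rho=(Z_2/Z_0)^{1/2}$ is within a factor $D^C$ of $2^A$.

For a stub whose end is free, $Z_R$ is within a factor $D^C$ of $2^A$, by the choice of $B$. If the end is not free, then $Z_R\le D^C$. If moreover the spin is $\sH$ or $\sV$, then $Z_R\ge\frac12$.

Let $f(s)$ be the number of free ends at a junction with spin $s$. A horizontal and a vertical end at the same junction cannot both be free. So $f(s)\le2$, with equality exactly when $s\in\{\sH,\sV\}$. Divide each $Z_R$ by $\rho$ for each of its free ends, and also by $Z_0$ if $R$ is a link. Then multiply it by $\rho^{(f(s_v)-2)/4}$ for each junction $v$ of $R$. Since every junction lies on four corridors, the total weight changes only by a constant factor.

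The new factors satisfy i) and iii), and they equal $1$ on $(\sH,\sH)$ and $(\sV,\sV)$. On $(\sH,\sV)$ and $(\sV,\sH)$ the link has exactly one free end, so the factor is at most $D^Ce^{-cD}$. On all other pairs it is at most $D^C\rho^{-1/4}$. This gives~ii).
\end{proof}

\subsection{The bottleneck}

Put $\eps=e^{-cD}$, as in Lemma~\ref{lem:spin}~ii). A bond is \emph{bad} if its spins are neither $(\sH,\sH)$ nor $(\sV,\sV)$. Draw the dual edges of the bad bonds. A \emph{contour} $\Gamma$ is a connected component of their union, together with the spins at the ends of its bonds. Let $|\Gamma|$ be its number of edges.

Associate with each site the unit square centered at it. In each face of a contour, the sites whose squares touch the contour have a common spin, called the \emph{label} of the face. This is seen by walking along the boundary of the face. A face whose label is not $\sH$ or $\sV$ is a single square.

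Let $U$ be the interior of a finite union of squares, and suppose that it is simply connected. For $s\in\{\sH,\sV\}$, let $Z^s(U)$ be the total bond weight of the configurations on $U$ that equal $s$ at all sites whose squares touch $\partial U$. For a single square we set $Z^s(U)=1$ for every spin $s$.

\begin{lemma}\label{lem:PS}
If $D$ is large, then $|\log Z^{\sH}(U)-\log Z^{\sV}(U)|\le2|\partial U|$ for every such $U$.
\end{lemma}

\begin{proof}
This is the standard truncation argument of Pirogov--Sinai theory~\cite{Zah}. Decompose repeatedly according to the outermost contours. This writes $Z^s(U)$ as the partition function of pairwise disjoint contours in $U$ with exterior label $s$ and activities
$$
\kappa^s(\Gamma)=\prod_{uv\in\Gamma}\omega_{uv}(s_u,s_v)\ \prod_{U'}\frac{Z^{\mathrm{label}(U')}(U')}{Z^s(U')},
$$
where $U'$ runs over the bounded faces of $\Gamma$. Define $\hat Z^s(U)$ in the same way, with activities $\min\{\kappa^s(\Gamma),(e^4\eps)^{|\Gamma|}\}$.

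At most $C^N$ contours with $N$ edges pass through a given point. For small $\eps$, the cluster expansion~\cite{KP} therefore gives constants $\varphi_s$ such that $|\log\hat Z^s(U)-\varphi_s|U||\le|\partial U|$. Reflection symmetry, applied to large squares, gives $\varphi_{\sH}=\varphi_{\sV}$. So the lemma holds for $\hat Z$.

Now use induction on $|U|$. The bounded faces of a contour $\Gamma$ in $U$ are smaller than $U$, and their total perimeter is at most $2|\Gamma|$. Hence $\kappa^s(\Gamma)\le(e^4\eps)^{|\Gamma|}$, and so $Z^s(U)=\hat Z^s(U)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{th:bc}~ii)}]
Let $Q=(\frac12,m+\frac12)^2$. Let $\cK$ be the union of the contours that touch $\partial Q$, and let $N$ be its number of edges. The components $U$ of $Q\setminus\cK$ are simply connected, have labels as above, and have total perimeter at most $2N+4m$. For $s\in\{\sH,\sV\}$, let $E_s$ be the event that all boundary sites of the grid have spin $s$. There are $4m$ stubs, so $E_s$ has weight at least $D^{-Cm}Z^s(Q)$.

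Fix a non-empty $\cK$, including its spins. By Lemmas~\ref{lem:spin} and~\ref{lem:PS}, the configurations that produce it have total weight at most
$$
D^{Cm}\eps^N\prod_UZ^{\mathrm{label}(U)}(U)\le D^{Cm}\eps^Ne^{4N+8m}\prod_UZ^s(U)\le D^{Cm}\eps^Ne^{4N+8m}Z^s(Q).
$$
The last step glues the configurations on the sets $U$ together. Since $\cK\cup\partial Q$ is connected, there are at most $C^{N+m}$ choices of $\cK$ with $N$ edges. Recall that $\eps=e^{-cD}$. We can thus fix $D$ so large that
\begin{equation}\label{eq:peierls}
\mu(N\ge m/4)\le\mu(E_s)\,D^{Cm}\sum_{N\ge m/4}(C\eps)^N\le e^{-m}\mu(E_s),\qquad s\in\{\sH,\sV\}.
\end{equation}

Suppose that $N<m/4$. Then more than $3m/4$ rows and more than $3m/4$ columns of the grid avoid $\cK$. These rows and columns intersect one another, so they all lie in one component of $Q\setminus\cK$. The leftmost site of each of these rows carries the label of this component. So more than $3m/4$ sites of the first column have the same spin, which is $\sH$ or $\sV$.

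Let $W$ be the event that at least $m/2$ sites of the first column have spin $\sH$. Then $E_{\sH}\subset W$ and $E_{\sV}\subset W^{\mathrm c}$. A flip changes at most one spin, so the chain can leave $W$ only from a state with $N\ge m/4$. To do so, it must select one of the $20m$ midpoints that determine the spins of the first column. By \eqref{eq:peierls},
$$
\sum_{\si\in W,\ \si'\notin W}\mu(\si)P(\si,\si')\le\frac{20\,m\,e^{-m}}{|\La|}\,\min\{\mu(W),\mu(W^{\mathrm c})\}.
$$
The bottleneck bound \cite[Section~7.2]{LPW} gives $\tmix\ge|\La|e^m/(80m)$. Since $m=\lfloor k/(2D)\rfloor$ and $D$ is now an absolute constant, the theorem follows.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ACH} A.~Aggarwal, I.~Corwin and M.~Hegde. KPZ fixed point convergence of the ASEP and stochastic six-vertex models. arXiv:2412.18117.

\bibitem{AAV} G.~Amir, O.~Angel and B.~Valk\'o. The TASEP speed process. \emph{Ann. Probab.} 39, 2011.

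\bibitem{Anclin} E.~Anclin. An upper bound for the number of planar lattice triangulations. \emph{J. Combin. Theory Ser.~A} 103, 2003.

\bibitem{BBCG} D.~Bakry, F.~Barthe, P.~Cattiaux and A.~Guillin. A simple proof of the Poincar\'e inequality for a large class of probability measures. \emph{Electron. Commun. Probab.} 13, 2008.

\bibitem{BS} M.~Bal\'azs and T.~Sepp\"al\"ainen. Order of current variance and diffusivity in the asymmetric simple exclusion process. \emph{Ann. of Math.} 171, 2010.

\bibitem{BN} A.~Bufetov and P.~Nejjar. Cutoff profile of ASEP on a segment. \emph{Probab. Theory Related Fields} 183, 2022.

\bibitem{CMSS15} P.~Caputo, F.~Martinelli, A.~Sinclair and A.~Stauffer. Random lattice triangulations: structure and algorithms. \emph{Ann. Appl. Probab.} 25, 2015.

\bibitem{CMSS16} P.~Caputo, F.~Martinelli, A.~Sinclair and A.~Stauffer. Dynamics of lattice triangulations on thin rectangles. \emph{Electron. J. Probab.} 21, 2016. arXiv:1505.06161.

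\bibitem{Cesi} F.~Cesi. Quasi-factorization of the entropy and logarithmic Sobolev inequalities for Gibbs random fields. \emph{Probab. Theory Related Fields} 120, 2001.

\bibitem{DS} P.~Diaconis and L.~Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. \emph{Ann. Appl. Probab.} 6, 1996.

\bibitem{Gar} J.~G\"artner. Convergence towards Burgers' equation and propagation of chaos for weakly asymmetric exclusion processes. \emph{Stochastic Process. Appl.} 27, 1988.

\bibitem{Joh} K.~Johansson. Discrete polynuclear growth and determinantal processes. \emph{Comm. Math. Phys.} 242, 2003.

\bibitem{KP} R.~Koteck\'y and D.~Preiss. Cluster expansion for abstract polymer models. \emph{Comm. Math. Phys.} 103, 1986.

\bibitem{LL} C.~Labb\'e and H.~Lacoin. Cutoff phenomenon for the asymmetric simple exclusion process and the biased card shuffling. \emph{Ann. Probab.} 47, 2019.

\bibitem{LPW} D.~Levin, Y.~Peres and E.~Wilmer. \emph{Markov Chains and Mixing Times}. American Mathematical Society, 2009.

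\bibitem{Mart} F.~Martinelli. Lectures on Glauber dynamics for discrete spin models. \emph{Lecture Notes in Math.} 1717, Springer, 1999.

\bibitem{QS} J.~Quastel and S.~Sarkar. Convergence of exclusion processes and the KPZ equation to the KPZ fixed point. \emph{J. Amer. Math. Soc.} 36, 2023.

\bibitem{SS} W.~Sims and M.~Sitharam. Flip paths between lattice triangulations. arXiv:2008.11292.

\bibitem{AS} A.~Stauffer. A Lyapunov function for Glauber dynamics on lattice triangulations. \emph{Probab. Theory Related Fields} 169, 2017. Numbering as in arXiv:1504.07980.

\bibitem{Zah} M.~Zahradn\'{\i}k. An alternate version of Pirogov--Sinai theory. \emph{Comm. Math. Phys.} 93, 1984.

\bibitem{Zhang} L.~Zhang. Cutoff profile of the Metropolis biased card shuffling. \emph{Ann. Probab.} 52, 2024. arXiv:2208.13383.

\end{thebibliography}

\end{document}
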